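# The confluent Virasoro fusion kernels from one first-order equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenells and Roussillon proved that each confluent Virasoro fusion kernel satisfies four difference equations and reduces to the continuous dual $q$-Hahn and the big $q$-Jacobi polynomials. We derive these statements from one first-order equation for the integrand. Integrating that equation gives the difference equations, and taking its residues gives the polynomials. The same argument gives the Askey–Wilson limit of the Virasoro fusion kernel.

## 1. Known results and what is new

The theorem in §2 is due to Lenells and Roussillon [1, Theorems 3.2, 3.4, 5.4, 6.2]. Their proof has two parts.

* **Difference equations.** These are deduced from the equations for the Virasoro fusion kernel [3], using a confluent limit of the kernel and Stirling asymptotics for the operators. One pair is also proved by a contour shift and a long computation. For the other pair, a direct proof is said to be possible but is not given.
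* **Polynomial limits.** Each is computed separately from a two-index family of residues. The sums are identified using $q$-Pochhammer inversions and, in the Hahn case, two ${}_3\phi_2$ transformations. The two parities of the index $k$ are treated separately. An alternative route, following Ruijsenaars [4], matches the difference equations with the known three-term recurrences.

The sequel [2] obtains the corresponding results for a version of the kernel defined as a limit of Ruijsenaars' function $R$. Other approaches to the difference equations of $R$ use degenerations of elliptic integrals [5] or the modular double [6, 7].

**What is new** is the proof. We put the integrand in a normal form that has the same shape for all $k$ and is symmetric in its three denominator parameters. This has three consequences.

1. Both pairs of difference equations are partial fraction expansions of one identity, (7).
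2. All the polynomial limits follow from one short lemma, and each needs the value of only one residue.
3. No confluent limit, property of $R$, series transformation or recurrence relation is needed, and there is no parity distinction.

We use no result of [1] and quote only the basic properties of the double sine and double gamma functions. The tools are classical: integrals of total differences vanish (Aomoto [8]; see [9] for Barnes integrals with $|q|=1$), and pinching a contour produces polynomials [4].

The statements in [1] omit a few necessary nondegeneracy conditions. We include them, and show in §8 that they cannot be dropped.

## 2. Statement

### Notation

Fix $b>0$, an integer $k\ge1$, and real numbers $\theta_0,\theta_t,\theta_*$. Put
$$Q=b+b^{-1},\qquad \omega=\tfrac{iQ}2,\qquad \varepsilon=(-1)^k,\qquad [u]=e^{2\pi\varepsilon bu},\qquad q=[-ib].$$
Then $[\omega]=-[ib/2]$ and $[-2\omega]=q$. Put also
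$$\kappa=\lfloor\tfrac k2\rfloor-\tfrac12,\qquad \lambda=\lfloor\tfrac{k-1}2\rfloor=\kappa-\tfrac\varepsilon2,\qquad \Lambda=b\mathbb Z_{\ge0}+b^{-1}\mathbb Z_{\ge0},$$
$$G(u)=\frac{\sqrt{2\pi}}{\Gamma(\frac12-ibu)},\qquad \operatorname{ch}u=2\cosh\pi bu=G(u)G(-u)=[u/2]\,(1+[-u]).$$

Let $g=g_b$ and $s(u)=s_b(u)=g(u)/g(-u)$ be the double gamma and double sine functions, normalized as in [1]. We use the following standard facts [4, Appendix A].

* Both are meromorphic and invariant under $b\to b^{-1}$, and
$$g(u+\tfrac{ib}2)=b^{-ibu}G(u)\,g(u-\tfrac{ib}2),\qquad s(u+\tfrac{ib}2)=\operatorname{ch}(u)\,s(u-\tfrac{ib}2).\tag{1}$$
* The zeros of $s$ are $\omega+i\Lambda$ and its poles are $-\omega-i\Lambda$. They are simple if $b^2\notin\mathbb Q$. Also $-2\pi i\operatorname{Res}_{-\omega}s=1$.
* As $\operatorname{Re}u\to\pm\infty$, the function $e^{\pm i\pi u^2/2}s(u)$ tends to a nonzero constant, uniformly in horizontal strips.

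A sign $\pm$ inside $s$, $g$ or $G$ denotes the product over both signs.

The variables are $\nu$ and $\sigma=\sigma_s$. Set
$$a_1=\theta_t-\theta_0,\quad a_2=\theta_t+\theta_0,\quad a_3=\theta_*,\quad a_0=a_1+a_2+a_3,$$
$$v=\tfrac{a_0}2-\nu,\qquad \ell_j=a_j-v\quad(0\le j\le3),\qquad z=[\sigma],\qquad w=[v].$$
Unmarked products run over $j=1,2,3$.

### The kernels

With $x=y+v$, the integrand $I^{(k)}$ of [1] becomes
$$I(y)=e^{-\varepsilon i\pi(y+v)(\ell_0+\omega)}\,\frac{\prod s(y+a_j)}{s(y+v+\omega)\,s(y\pm\sigma+\omega)}.$$
The kernel and its two renormalizations [1, §§3.1, 5.1, 6.1] are
$$\mathcal C_k=(e^{2\pi i\kappa}b)^{\Delta-\sigma^2-2\nu^2}\,\frac{\prod g(\pm\sigma-a_j)}{g(\pm2\sigma-\omega)\,g(-\ell_0)\prod g(\ell_j)}\int I\,dy,$$
$$\mathcal C_k^{\rm ren}=e^{-\varepsilon i\pi(\ell_2+\omega)(\ell_3+\omega)}\,\frac{s(\omega-a_1-a_2)\,s(\omega+a_3-a_1)\,s(\pm\sigma-a_3)}{s(-\ell_0)\,s(\ell_2)\,s(\ell_3)}\int I\,dy,$$
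$$\hat{\mathcal C}_k^{\rm ren}=e^{-\varepsilon i\pi(\ell_0+\omega)(\ell_1+\omega)}\,s(\omega+a_1-a_2)\,s(\omega+a_1-a_3)\,s(-\ell_1)\,s(\pm\sigma-a_1)\int I\,dy.$$
Here $\Delta=Q^2/4+\theta_0^2+\theta_t^2+\theta_*^2/2$, and $(e^{2\pi i\kappa}b)^u$ means $e^{2\pi i\kappa u}b^u$. For real $\nu,\sigma$ the contour is a horizontal line in $-Q/2<\operatorname{Im}y<0$. For other values the kernels are defined by analytic continuation.

### The operators

The first operator of [1] is $\mathsf H_b=H^+e^{ib\partial_\nu}+H^-e^{-ib\partial_\nu}+H^0$, where
$$H^+=e^{-8\pi b\lambda(\nu+ib/2)}\prod_{j=0}^3G(\tfrac{ib}2+\ell_j),\qquad H^-=e^{8\pi b\kappa(\nu-ib/2)}\prod_{j=0}^3G(\tfrac{ib}2-\ell_j),$$
$$H^0=[\nu+\tfrac{a_2}2]\operatorname{ch}(\ell_1-\tfrac{ib}2)\operatorname{ch}(\ell_3-\tfrac{ib}2)+[\nu-\tfrac{a_2}2]\operatorname{ch}(\ell_0+\tfrac{ib}2)\operatorname{ch}(\ell_2+\tfrac{ib}2)-\operatorname{ch}(2a_2+ib).$$
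The second is
$$\tilde{\mathsf H}_b=U(\sigma)e^{ib\partial_\sigma}+U(-\sigma)e^{-ib\partial_\sigma}+V(\sigma)+V(-\sigma)-[\tfrac{a_0+ib}2].$$
With $\sigma'=\sigma+ib/2$ and $\zeta=2ib\sigma$, its coefficients are
$$U(\sigma)=\frac{e^{-2\pi b(\kappa+\lambda)\sigma'}}{4\pi^2}\,\Gamma(1+\zeta)\Gamma(1+\zeta-b^2)\Gamma(\zeta-b^2)\Gamma(\zeta-2b^2)\prod G(-\sigma'\pm a_j),$$
$$V(-\sigma)=\frac{[\sigma'/2]\prod\operatorname{ch}(\sigma'+a_j)}{4\sinh(2\pi b\sigma)\sinh(2\pi b\sigma')}.$$

### The polynomials

The continuous dual $q$-Hahn and big $q$-Jacobi polynomials are
$$H_n(z;\alpha,\beta,\gamma)=\sum_{m=0}^n\frac{(q^{-n},\alpha z,\alpha/z;q)_m}{(q,\alpha\beta,\alpha\gamma;q)_m}q^m,\qquad J_n(x;\alpha,\beta,\gamma)=\sum_{m=0}^n\frac{(q^{-n},\alpha\beta q^{n+1},x;q)_m}{(q,\alpha q,\gamma q;q)_m}q^m.$$

**Theorem.** *The three kernels are meromorphic in $(\nu,\sigma)\in\mathbb C^2$, with poles only on lines $\nu=\mathrm{const}$ and $\sigma=\mathrm{const}$.*

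**(i)** *For every $b>0$,*
$$\mathsf H_b\,\mathcal C_k=2\cosh(2\pi b\sigma)\,\mathcal C_k,\qquad b^{-4\nu^2}\mathsf H_{1/b}\,b^{4\nu^2}\mathcal C_k=2\cosh(2\pi\sigma/b)\,\mathcal C_k,$$
$$\tilde{\mathsf H}_b\,\mathcal C_k=e^{-2\pi\varepsilon b\nu}\mathcal C_k,\qquad b^{-2\sigma^2}\tilde{\mathsf H}_{1/b}\,b^{2\sigma^2}\mathcal C_k=e^{-2\pi\varepsilon\nu/b}\mathcal C_k.$$

**(ii)** *Suppose $b^2\notin\mathbb Q$, $a_3\notin\{a_1,a_2\}$ and $\theta_t\ne0$. For $n\ge0$ put $\nu_n=\theta_t-\theta_*/2-\omega-inb$. Then*
$$\lim_{\nu\to\nu_n}\mathcal C_k^{\rm ren}=H_n\big(z;[a_1-\omega],[a_2-\omega],[-a_3-\omega]\big).$$

**(iii)** *Suppose $b^2\notin\mathbb Q$, $a_1\notin\{a_2,a_3\}$ and $\theta_t\ne\theta_0$. For $n\ge0$ put $\sigma_n=a_1+\omega+inb$. Then*
$$\lim_{\sigma\to\sigma_n}\hat{\mathcal C}_k^{\rm ren}=J_n\big([v-a_1-\omega];[2\theta_0],[-2\theta_t],[a_3-a_1]\big).$$

*The limits hold for every value of the other variable that does not define a polar line, in particular for all real values.*

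For even $k$, the base $q$ and the parameters are those of [1]. For odd $k$ every bracket is inverted, which is the odd case of [1].

## 3. The normal form

Put $\varphi(u)=e^{-\varepsilon i\pi u^2/2}s(u)$, a form of Faddeev's quantum dilogarithm. By (1),
$$\varphi(u)=(1-[u-\omega])\,\varphi(u-ib).\tag{2}$$
For real $a_1,\dots,a_r$ and complex $v_1,\dots,v_r$, define
$$f(y)=e^{2\pi\varepsilon Qy}\prod_{j=1}^r\frac{\varphi(y+a_j)}{\varphi(y+v_j+\omega)}.$$
Put $\alpha_j=[a_j-\omega]$, and let
$$P(t)=\prod_{j=1}^r(1-\alpha_jt),\qquad N(t)=\prod_{j=1}^r(1-[v_j]t).$$
Then (2) gives the first-order equation on which the proof rests:
$$\boxed{\,f(y-ib)=q\,\frac{N([y])}{P([y])}\,f(y).\,}\tag{3}$$

The theorem concerns the case $r=3$, $(v_1,v_2,v_3)=(v,\sigma,-\sigma)$. There, collecting the Gaussian factors gives
$$I=\mathrm{const}\cdot e^{\varepsilon i\pi((\ell_0+2\omega)^2/2-\sigma^2)}f,\tag{4}$$
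with a nonzero constant independent of $y,\nu,\sigma$.

**Convergence.** In horizontal strips, $f=O(e^{-2\pi Q|y|})$ as $\varepsilon\operatorname{Re}y\to-\infty$. At the other end, $f=O(e^{-2\pi\eta|y|})$ with
$$\eta=(r-2)Q/2+\operatorname{Im}(v_1+\dots+v_r).$$
Assume $\eta>0$. In the case of the theorem this means $\operatorname{Im}v>-Q/2$.

**The integral.** The poles of $f$ lie in the *descending* sequences $-a_j-\omega-i\Lambda$ and the *ascending* sequences $-v_j+i\Lambda$. Let $\Psi=\int f\,dy$, taken along a contour that passes above the former and below the latter.

Take a line $\mathbb R-iL$ that lies below the ascending poles and avoids the descending ones. Then
$$\Psi=\int_{\mathbb R-iL}f\,dy-2\pi i\sum_p\operatorname{Res}_pf,\tag{5}$$
where $p$ runs over the finitely many descending poles above the line.

The line integral is holomorphic in the $v_j$. Each $p$ is independent of the $v_j$, so its residue is meromorphic in them and is singular only when an ascending pole meets $p$. Hence $\Psi$ is meromorphic for $\eta>0$, with poles only where some $v_j$ belongs to
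$$X=\bigcup_{m=1}^r(a_m+\omega+i\Lambda).$$

## 4. Integrating (3): the difference equations

Let $r=3$ and $(v_j)=(v,\sigma,-\sigma)$. Write $P(t)=1-e_1t+e_2t^2-e_3t^3$, and put $t=[y]/q$. By (2),
$$f\big|_{v_j\to v_j-ib}=(1-q[v_j]t)\,f,\qquad f\big|_{v_j\to v_j+ib}=\frac{f}{1-[v_j]t}.\tag{6}$$

By the identity theorem we may assume that $\operatorname{Im}v>b$ and that $v,\sigma$ have generic real parts. The ascending and descending sequences then lie on different vertical lines. We can therefore choose the contour at vertical distance more than $b$ from both, and it serves for all the shifted integrals below.

Let $D$ be a factor of $N$ of degree one or two, and put $f_D(y)=f(y)P(t)/(tD(t))$. By (3),
$$f_D(y-ib)=f(y)\,\frac{N(qt)}{tD(qt)}.$$
The function $f_D$ decays exponentially at both ends, and it has no pole between the contour and its translate by $-ib$. Cauchy's theorem gives
$$\int f\,R_D(t)\,dy=0,\qquad R_D(t)=\frac1t\left(\frac{N(qt)}{D(qt)}-\frac{P(t)}{D(t)}\right).\tag{7}$$
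The rational function $R_D$ is regular at $t=0$. We expand it in the multipliers (6).

**Take $D=1-wt$.** Then $R_D$ has at most a simple pole, at $t=1/w$, and grows at most linearly. Comparing the residue, the slope $q^2-e_3/w$ at infinity, and the value $e_1-w-q(z+z^{-1})$ at $t=0$, we get
$$R_D/q=B_+(1-qwt)+\frac{B_-}{1-wt}+B_0-z-z^{-1},$$
where
$$B_+=\frac{e_3}{q^2w^2}-\frac1w,\qquad B_-=-\frac{wP(1/w)}q,\qquad B_0=\frac{q+e_2}{qw}-\frac{(1+q)e_3}{q^2w^2}.$$
Since $v=a_0/2-\nu$, equations (6) and (7) give
$$B_+\Psi(\nu+ib)+B_-\Psi(\nu-ib)+B_0\Psi=(z+z^{-1})\Psi.\tag{8}$$

**Take $D=(1-zt)(1-t/z)$.** Now $R_D$ is bounded at infinity and has at most simple poles, at $t=z^{\pm1}$. Comparing residues, we get
$$R_D=c(z)\frac{1-qzt}{1-t/z}+c(z^{-1})\frac{1-qt/z}{1-zt}+c_0,\qquad c(z)=-\frac{P(z)}{z(1-z^2)(1-qz^2)},\tag{9}$$
with $c_0$ independent of $t$. So (6) and (7) give
$$c(z)\Psi(\sigma-ib)+c(z^{-1})\Psi(\sigma+ib)+c_0\Psi=0.\tag{10}$$
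Setting $t=0$ in (9) shows that
$$c_0=e_1-z-z^{-1}-c(z)-c(z^{-1})-qw.$$

As in [2], the difference equation supplies the continuation. Solving (8) for $\Psi(\nu+ib)$ continues $\Psi$ to all $\nu$. Since $B_+$ depends only on $\nu$, the poles remain on lines $\nu=\mathrm{const}$ and $\sigma=\mathrm{const}$. The prefactors of the kernels also have poles only on such lines. This proves the first sentence of the theorem.

Equations (8) and (10) are part (i) with the prefactor of $\mathcal C_k$ removed. We restore it in §6.

## 5. Residues of (3): the polynomial limits

Normalize the integral by the first residue of a descending sequence:
$$\Psi_j=\frac{\Psi}{-2\pi i\operatorname{Res}_{y=-a_j-\omega}f}.$$
This is unchanged if $f$ is multiplied by a factor independent of $y$.

The next lemma holds for any $r$. Since $f$ is symmetric in the $a_j$ and, separately, in the $v_j$, we may relabel either family when applying it.

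**Lemma.** *Let $b^2\notin\mathbb Q$, and let $a_j\neq a_1$ for $j\ge2$. Consider a point with $\eta>0$ at which*
$$v_1=a_1+\omega+inb,\qquad\text{and}\qquad v_j\notin X,\quad\operatorname{Re}v_j\ne a_1\quad(j\ge2).$$
*Then $\Psi_1$ is holomorphic at this point, with value*
$$\sum_{m=0}^nq^m\prod_{j=1}^r\frac{([v_j-a_1-\omega];q)_m}{(q[a_j-a_1];q)_m}.\tag{11}$$
*The factor with $j=1$ is $(q^{-n};q)_m/(q;q)_m$.*

*Proof.* Put $y_m=-a_1-\omega-imb$. The function $1/\operatorname{Res}_{y_0}f$ is a constant multiple of $\prod_{j=1}^r\varphi(v_j-a_1)$. It is therefore holomorphic at the given point and vanishes there. So only the singular terms of (5) contribute to $\Psi_1$.

By the hypotheses, a descending pole can meet an ascending one only when $-a_1-\omega-i\mu=-v_1+i\mu'$ with $\mu,\mu'\in\Lambda$. This says $\mu+\mu'=nb$. As $b^2$ is irrational, it forces $\mu=mb$ with $0\le m\le n$. Thus only $y_0,\dots,y_n$ contribute.

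By (3),
$$\operatorname{Res}_{y_{m+1}}f=q\,\frac{N(q^m[y_0])}{P(q^m[y_0])}\operatorname{Res}_{y_m}f.$$
Hence $\operatorname{Res}_{y_m}f/\operatorname{Res}_{y_0}f$ is the $m$-th term of (11), which is entire in the $v_j$. ∎

For the kernels, (4) lets us compute $\Psi_j$ from $I$. Applying $-2\pi i\operatorname{Res}$ at $y=-a_j-\omega$ just deletes the factor $s(y+a_j)$. Using $s(u)s(-u)=1$, we get
$$\Psi_j=e^{-\varepsilon i\pi(\ell_0+\omega)(\ell_j+\omega)}\,s(-\ell_j)\,s(\pm\sigma-a_j)\prod_{m\in\{1,2,3\}\setminus\{j\}}s(\omega+a_j-a_m)\int I\,dy.\tag{12}$$

It suffices to prove (ii) and (iii), with joint holomorphy, for generic values of the other variable. The line $\nu=\nu_n$, respectively $\sigma=\sigma_n$, is then not a polar line, and the identity theorem extends the formula along it.

### Proof of (iii)

By (12), $\hat{\mathcal C}_k^{\rm ren}=\Psi_1$. Apply the lemma to $(v_1,v_2,v_3)=(\sigma_n,-\sigma_n,v)$, with $v$ real and different from $a_1$. Its hypotheses hold because $\operatorname{Im}(-\sigma_n)<0$ and $a_1\ne0$.

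The upper parameters in (11) are $q^{-n}$, $[-2a_1]q^{n+1}$ and $[v-a_1-\omega]$. The lower ones are $q$, $q[2\theta_0]$ and $q[a_3-a_1]$. This is the stated $J_n$. ∎

### Proof of (ii)

Put $\alpha=\alpha_1$, $\beta=\alpha_2$ and $\gamma=q/\alpha_3=[-a_3-\omega]$. Put $\xi=v-a_3-\omega$, so that $\nu\to\nu_n$ means $\xi\to inb$. By (12),
$$\mathcal C_k^{\rm ren}=e^{-\varepsilon i\pi\xi(a_1+a_3)}\,\frac{S(a_2-a_3)}{S(a_1+a_2)}\,\Psi_3,\qquad S(d):=\frac{s(\omega-d+\xi)}{s(\omega-d)}.$$
For real $d\ne0$, applying (1) $n$ times gives
$$S(d)\big|_{\xi=inb}=k_n\,[-d/2]^n\,(q[d];q)_n,\tag{13}$$
where $k_n\neq0$ is independent of $d$.

The lemma, with $a_3$ in the role of $a_1$, gives $\Psi_3\to p(z):=H_n(z;\gamma,\alpha,\beta)$ whenever $\operatorname{Re}\sigma$ is generic. Therefore
$$\lim_{\nu\to\nu_n}\mathcal C_k^{\rm ren}=\frac{\alpha^n(\beta\gamma;q)_n}{\gamma^n(\alpha\beta;q)_n}\,H_n(z;\gamma,\alpha,\beta).\tag{14}$$

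The right side equals $H_n(z;\alpha,\beta,\gamma)$. This is the classical parameter symmetry [10], and it also follows quickly from §4.

Divide (10) by the residue that normalizes $\Psi_3$. Under shifts of $\sigma$, this residue is multiplied by the factors (6) at $t=1/\alpha_3$. Eliminate $c_0$ by evaluating (9) at the same $t$. There $P$ vanishes, so $R_D=\alpha_3(1-\gamma w)$, and $\gamma w\to q^{-n}$. In the limit we obtain
$$h(z)\big(p(qz)-p(z)\big)+h(z^{-1})\big(p(z/q)-p(z)\big)=(q^{-n}-1)\,p(z),\tag{15}$$
$$h(z)=\frac{(1-\alpha z)(1-\beta z)(1-\gamma z)}{(1-z^2)(1-qz^2)}.$$

This identity is rational in $\alpha,\beta,\gamma$ and holds for an open set of real $(a_1,a_2,a_3)$, so it holds identically. Since $h$ is symmetric in $\alpha,\beta,\gamma$, the polynomial $H_n(z;\alpha,\beta,\gamma)$ also solves (15).

If a nonzero Laurent polynomial of top degree $m$ solves (15), letting $z\to\infty$ gives $q^{-m}=q^{-n}$, so $m=n$. Such a solution is therefore determined by its coefficient of $z^n$. That coefficient is $\alpha^n/(\alpha\beta,\alpha\gamma;q)_n$ both for $H_n(z;\alpha,\beta,\gamma)$ and for (14). ∎

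## 6. Proof of (i): restoring the prefactor

By (4), $\mathcal C_k=\mathrm{const}\cdot W\Psi$, where
$$W=(e^{2\pi i\kappa}b)^{-\sigma^2-2\nu^2}\,e^{\varepsilon i\pi((\ell_0+2\omega)^2/2-\sigma^2)}\,\frac{\prod g(\pm\sigma-a_j)}{g(\pm2\sigma-\omega)\,g(-\ell_0)\prod g(\ell_j)}.$$
We check that conjugation by $W$ turns the equations for $\mathsf H_b$ and $\tilde{\mathsf H}_b$ into (8) and (10). We use
$$[\nu]=[a_0/2]/w,\qquad e_2=q\sum_{j=1}^3[a_0-a_j],\qquad e_3=-q\,[a_0-\tfrac{ib}2].$$

**The variable $\nu$.** By (1),
$$\frac{W(\nu+ib/2)}{W(\nu-ib/2)}=e^{8\pi b\kappa\nu}\,[-\tfrac{\ell_0}2-\omega]\,\frac{G(-\ell_0)}{\prod G(\ell_j)}.$$
The powers of $b$ cancel because $\ell_0+\dots+\ell_3=4\nu$. Using $G(u)G(-u)=\operatorname{ch}u$ and $\kappa-\lambda=\varepsilon/2$, we get
$$H^+\frac{W(\nu+ib)}{W(\nu)}=[2\nu+ib-\omega]\big(1+[-\ell_0-\tfrac{ib}2]\big)=B_+,$$
$$H^-\frac{W(\nu-ib)}{W(\nu)}=[\omega+\tfrac{\ell_0}2-\tfrac{ib}4]\prod\operatorname{ch}(\ell_j-\tfrac{ib}2)=B_-.$$
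Multiplying out $H^0$ gives
$$H^0=\operatorname{ch}(ib)\,[2\nu]+[\nu-\tfrac{a_0}2]\Big(1+\sum_{j=1}^3[a_0-a_j]\Big)=B_0.$$
So (8) is the equation for $\mathsf H_b$.

**The variable $\sigma$.** Put $\tau=q[a_0/2]$. We use (1), both directly and in the form
$$g(u+ib-\omega)/g(u-\omega)=\sqrt{2\pi}\,b^{-ibu-1/2}/\Gamma(-ibu).$$
This gives
$$\frac{W(\sigma+ib)}{W(\sigma)}=e^{4\pi b\kappa\sigma'}[\sigma']\,\frac{\Gamma(-\zeta)\Gamma(b^2-\zeta)}{\Gamma(\zeta-b^2)\Gamma(\zeta-2b^2)}\prod\frac{G(\sigma'-a_j)}{G(-\sigma'-a_j)}.$$
Here the total exponent of $b$ is $(-1-3+4)(\zeta-b^2)=0$. By the reflection formula for $\Gamma$,
$$U(\sigma)\frac{W(\sigma+ib)}{W(\sigma)}=-\frac{[3\sigma'/2]\prod\operatorname{ch}(\sigma'-a_j)}{4\sinh(2\pi b\sigma)\sinh(2\pi b\sigma')}=\frac{c(z^{-1})}\tau.$$
Since $W$ is even in $\sigma$, the opposite shift has coefficient $c(z)/\tau$.

For the remaining term we have
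$$\tau V(\sigma)=\frac{\prod(qz-\alpha_j)}{q(1-z^2)(1-qz^2)},\qquad\text{so}\qquad \tau V(\sigma)+c(z)=\frac{e_1-e_3/q-z^{-1}-qz}{1-z^2}.$$
The sum of the last expression and its image under $z\to z^{-1}$ is $e_1-e_3/q-z-z^{-1}$. Also $-\tau[\frac{a_0+ib}2]=e_3/q$. Hence
$$V(\sigma)+V(-\sigma)-[\tfrac{a_0+ib}2]=\frac{c_0+qw}\tau=\frac{c_0}\tau+[-\nu].$$
So (10), divided by $\tau$, is the equation for $\tilde{\mathsf H}_b$.

Finally, replacing $b$ by $b^{-1}$ multiplies $\mathcal C_k$ by $b^{2\sigma^2+4\nu^2-2\Delta}$. This gives the other two equations and completes the proof of the theorem. ∎

## 7. The Askey–Wilson limit

The case $r=4$ gives [1, Theorem 4.2], which goes back to [4]. Take $\varepsilon=-1$, so that $q=e^{2\pi ib^2}$. For real $\theta_0,\theta_t,\theta_1,\theta_\infty$, set
$$(a_j)=(-\theta_t-\theta_1,\ \theta_\infty-\theta_0,\ \theta_1-\theta_t,\ \theta_\infty+\theta_0),$$
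$$(v_j)=(\theta_\infty-\theta_t+\sigma_s,\ \theta_\infty-\theta_t-\sigma_s,\ \sigma_t,\ -\sigma_t).$$
The renormalized Virasoro fusion kernel of [1] is
$$F_{\rm ren}=K\,\frac{s(\pm\sigma_t-a_4)\,s(\pm\sigma_s+\theta_0-\theta_t)\,s(\pm\sigma_s-\theta_0-\theta_t)}{s(\pm\sigma_s+\theta_1-\theta_\infty)}\int\prod_{j=1}^4\frac{s(y+a_j)}{s(y+v_j+\omega)}\,dy,$$
where $K=s(\omega-a_1-a_2)\,s(\omega-a_1-a_3)\,s(\omega+a_4-a_1)$.

Put $(\alpha,\beta,\gamma,\delta)=(\alpha_1,\alpha_2,\alpha_3,q/\alpha_4)$ and $z=[\sigma_t]$.

**Corollary.** *Suppose $b^2\notin\mathbb Q$, $a_4\notin\{a_1,a_2,a_3\}$, $K\ne0$ and $\theta_0+\theta_t\ne0$. As $\sigma_s\to\omega+\theta_0+\theta_t+inb$, the kernel $F_{\rm ren}$ tends to*
$$A_n(z;\alpha,\beta,\gamma,\delta)=\sum_{m=0}^n\frac{(q^{-n},\alpha\beta\gamma\delta q^{n-1},\alpha z,\alpha/z;q)_m}{(q,\alpha\beta,\alpha\gamma,\alpha\delta;q)_m}q^m.$$

*Proof.* Since $\sum a_j=\sum v_j$, the integrand is $f$ times a factor independent of $y$, and $\eta=Q$. With $\xi=v_1-a_4-\omega$, evaluating the residue at $-a_4-\omega$ gives
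$$F_{\rm ren}=\frac{S(a_2-a_4)\,S(a_3-a_4)}{S(a_1+a_2)\,S(a_1+a_3)}\,\Psi_4.$$
As before, we may take $\sigma_t$ generic. By (13) and the lemma, the limit is
$$\frac{\alpha^n(\beta\delta,\gamma\delta;q)_n}{\delta^n(\alpha\beta,\alpha\gamma;q)_n}\,A_n(z;\delta,\alpha,\beta,\gamma).$$
This has the same coefficient of $z^n$ as $A_n(z;\alpha,\beta,\gamma,\delta)$.

For $D=(1-zt)(1-t/z)$, the function $R_D$ is still bounded at infinity, because both quotients in (7) have leading term $q^2[a_1+\dots+a_4]t^2$. So (9) and (10) hold in the variable $\sigma_t$.

Evaluating at $t=1/\alpha_4$ gives (15) with two changes. The numerator of $h$ gains the factor $1-\delta z$, and the eigenvalue becomes
$$E_n=(q^{-n}-1)(1-\alpha\beta\gamma\delta q^{n-1}).$$
This equation is symmetric in the four parameters. Letting $z\to\infty$ shows that a solution of top degree $m$ has $E_m=E_n$, which forces $m=n$ for generic parameters. As in §5, the two polynomials therefore agree as rational functions of the parameters. ∎

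## 8. The hypotheses

All our hypotheses are among those of [1], except the following. The proofs in [1] use these tacitly, and the statements fail without them already for $n=0$.

**The conditions $\theta_t\ne0$ in (ii) and $K\ne0$ in §7.** If either fails, the corresponding kernel contains the factor $s(\omega)=0$ and vanishes identically. But $H_0=A_0=1$.

**The condition $\theta_t\ne\theta_0$ in (iii).** Suppose that $a_1=0$ and that $a_1,a_2,a_3$ are distinct. Since $s(\sigma)s(-\sigma)=1$, the residue normalizing $\Psi_1$ has no pole at $\sigma_0=\omega$. So every term of (5) contributes to $\Psi_1|_{\sigma=\omega}$.

Now let $v\to a_3+\omega$. Exactly one of these terms has a pole, namely the residue at $-a_3-\omega$, while the normalizing residue stays finite and nonzero. Hence $\Psi_1|_{\sigma=\omega}$ is not the constant $J_0=1$.

**The condition $\theta_0+\theta_t\ne0$ in §7.** If it fails and the other parameters are generic, the same argument shows that the limit for $n=0$ has a pole at $\sigma_t=a_3+\omega$.
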